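\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,enumerate,times,hyperref}
\newcommand{\rr}{\mathbb R}
\newcommand{\ev}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\qq}{\mathbb Q}
\newcommand{\TT}{\mathcal T}
\newcommand{\cD}{\overline{\Delta}}
\newcommand{\ep}{\hfill $\Box$}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{{\small\bf OPTIMAL ARBITRAGE IN LARGE MARKETS STABILIZED BY VOLATILITY}\footnote{{\it AMS 2020 subject classifications:} Primary 91G10; secondary 60G44, 60J60, 93E20.\newline
{\it Keywords and phrases:} stochastic portfolio theory, optimal arbitrage, excess growth rate, capital distribution curve, robust growth, Walsh Brownian motion.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

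\begin{document}
\maketitle

\begin{abstract}
We determine how long it takes to outperform the market portfolio by a prescribed factor $R$ when nothing is known about the market except a lower bound on its excess growth rate. For any number $N$ of stocks and any initial weights, the answer is an explicit integral of entropies of capped market indices, up to an error of at most $\log(2eR)$. As $N\to\infty$ this yields a closed formula in terms of the capital distribution curve, with a phase transition at Zipf's law. We also find, exactly and for every $N$, the best long-run growth rate relative to the market that can be guaranteed. It is the principal eigenvalue of a hypergeometric operator, and it is attained by an explicit long-only strategy.
\end{abstract}

\section{Introduction}

The volatility-stabilized models of Fernholz and Karatzas \cite{fk} describe the capitalizations of $N$ firms by
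\begin{equation}\label{vsm}
dX_i(t)=\frac{\eta}{2}S(t)\,dt+\sqrt{X_i(t)S(t)}\;dW_i(t),\quad 1\leq i\leq N,
\end{equation}
where $S=X_1+\dots+X_N$, $\eta>1$ and the $W_i$ are independent Brownian motions. Shkolnikov \cite{sh} found the limit of their empirical measure as $N\to\infty$, with time slowed down by a factor of order $N$. This leaves open the question for which the models were designed: how well can one invest in a large market of this kind? It is raised explicitly in section 11.4 of \cite{ve}.

\bigskip

The feature of \eqref{vsm} singled out in \cite{fk} concerns the market weights $\mu_i=X_i/S$ and their cumulative excess growth
\begin{equation}\label{Gamma}
\Gamma(t)=\frac12\sum_{i=1}^N\int_0^t\frac{d\langle\mu_i\rangle}{\mu_i}.
\end{equation}
In \eqref{vsm} one has $d\langle\mu_i,\mu_j\rangle=\mu_i(\delta_{ij}-\mu_j)\,dt$, so that $\Gamma(t)=(N-1)t/2$. On the time scale of \cite{sh}, and in suitable units, the model therefore satisfies
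\begin{equation}\label{vol}
\Gamma(t)\geq t,\quad t\geq0.
\end{equation}
The process $\Gamma$ is observable, and it has grown steadily in the U.S. market (see \cite{fk}, \cite{fkr}). It was shown in \cite{fk} that \eqref{vol} alone allows one to beat the market with probability one over any horizon longer than the entropy $H(x)=-\sum_i x_i\log x_i$ of the initial weights $x$.

\bigskip

Much of the later work asks \emph{when} such arbitrage first appears. In the model \eqref{vsm} it exists over every horizon \cite{bf}, whereas under \eqref{vol} it need not \cite{fkr}. Sharp horizons under variants of \eqref{vol} are characterized by geometric flows in \cite{lr} and \cite{lss}, and asymptotic short-term arbitrage in high dimension is constructed in \cite{pa}.

\bigskip

We study \emph{by how much} the market can be beaten. D. Fernholz and Karatzas described the highest achievable relative return by a parabolic differential inequality, first in a given model \cite{dfk1} and then under model uncertainty \cite{dfk2}. The best guaranteed growth rate was expressed as a principal eigenvalue in \cite{karo} when the covariance is known, and in \cite{bh} when it is known up to two-sided ellipticity bounds. These are characterizations by equations in about $N$ variables. They do not cover the class \eqref{vol}, in which covariances are neither bounded nor elliptic. For this class we obtain explicit answers.

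\bigskip

We need some notation. Let $N\geq2$, let $\Delta=\{x\in(0,1)^N:\sum_i x_i=1\}$, and let $\cD$ be its closure, with vertices $e_1,\dots,e_N$ and barycenter $o$. A \emph{market} is a continuous $\Delta$-valued semimartingale $\mu$ with a deterministic starting point, on any probability space with a right-continuous filtration. A \emph{strategy} is a predictable $\mu$-integrable process $\theta$ whose wealth relative to the market satisfies
\[
V(t):=\theta(t)\cdot\mu(t)=1+\int_0^t\theta\cdot d\mu\geq0,\quad t\geq0.
\]
It is \emph{long-only} if all $\theta_i$ are non-negative. It is \emph{model-free} if it is given in all markets by the same functional of the past of $\mu$ and of its covariations. For $R>1$ and $x\in\Delta$ we put
\[
T_N(R,x)=\inf\left\{T\geq0:\ \begin{array}{l}\text{in every market with $\mu(0)=x$ satisfying \eqref{vol},}\\ \text{some strategy has $V(T)\geq R$ almost surely}\end{array}\right\}.
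\]
The strategy in this definition may depend on the model and may sell short. Finally, for $\rho,R\geq1$ we define
\begin{eqnarray}
H_\rho(x)&=&\max\{H(z):\ z\in\cD,\ z_i\leq\rho x_i\text{ for all }i\},\\
\TT(R,x)&=&H(x)+\int_1^R H_\rho(x)\,\frac{d\rho}{\rho}.\label{TT}
\end{eqnarray}
The maximizer is a capped index: $z_i=\rho\min(x_i,c)$, with $c$ chosen so that the weights sum to one (Lemma \ref{cap}).

\begin{theorem}\label{main}
For all $N\geq2$, $x\in\Delta$ and $R>1$,
\begin{equation}\label{mainineq}
\TT(R,x)-\log(2eR)\leq T_N(R,x)\leq\TT(R,x).
\end{equation}
More precisely:
\begin{enumerate}[(a)]
\item There is a long-only model-free strategy such that, in every market started at $x$, one has $V(t)\geq R$ whenever $\Gamma(t)\geq\TT(R,x)$.
\item If $0\leq T<\TT(R,x)-\log(2eR)$, there is a market started at $x$, with $\Gamma(t)=t$ for all $t$, in which no strategy has $V(T)\geq R$ almost surely. Its instantaneous covariation matrix has the maximal rank $N-1$.
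\end{enumerate}
\end{theorem}

The error in \eqref{mainineq} depends neither on $N$ nor on $x$, while the main term can be as large as $(1+\log R)\log N$. This lets us pass to large markets.

\begin{cor}\label{large}
For each $N$ let $x^N\in\Delta$ have non-increasing coordinates.
\begin{enumerate}[(a)]
\item Suppose that $\sum_{i>N^s}x^N_i\to\beta(s)$ for almost every $s\in(0,1)$. Then for every $R>1$,
\[
\lim_{N\to\infty}\frac{T_N(R,x^N)}{\log N}=\int_0^1\psi(R\beta(s))\,ds,\qquad
\psi(y)=\begin{cases}y,&y\leq1,\\ 1+\log y,&y\geq1.\end{cases}
\]
\item Let $x^N_i$ be proportional to $i^{-\kappa}$. The limit in (a) equals $1+\log R$ if $0\leq\kappa<1$, and $\log R+\frac1{2R}$ if $\kappa=1$. If $\kappa>1$, there is a constant $C_\kappa$ such that for all $N$ and all $1<R\leq N^{\kappa-1}$,
\[
\Big|T_N(R,x^N)-\frac{(\log R)^2}{2(\kappa-1)}\Big|\leq C_\kappa(1+\log R).
\]
\end{enumerate}
\end{cor}

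In the long run the problem has an exact solution in every dimension. Let $\lambda_N$ be the smallest $\lambda>0$ for which
\begin{equation}\label{ode}
p(1-p)u''+\lambda u=0\ \text{ on }[1/N,1),\qquad u(1/N)=1,\quad u'(1/N)=0,\quad u(1-)=0
\end{equation}
has a solution, and let $u$ be that solution. Write
\[
h(p)=-p\log p-(1-p)\log\frac{1-p}{N-1}
\]
for the entropy of $(p,\frac{1-p}{N-1},\dots,\frac{1-p}{N-1})$. This is a decreasing bijection of $[1/N,1]$ onto $[0,\log N]$, and we define $G=u\circ h^{-1}\circ H$ on $\cD$.

\begin{theorem}\label{growth}
The best growth rate relative to the market that can be guaranteed under \eqref{vol} is $\lambda_N$, in the following sense.
\begin{enumerate}[(a)]
\item The portfolio generated by $G$, given in \eqref{fgp} below, is long-only and satisfies $V(t)\geq G(\mu(t))e^{\lambda_N\Gamma(t)}$ in every market. Moreover, there are an absolute constant $c_0>0$ and a long-only model-free strategy such that in every market
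\[
V(t)\geq c_0\,(1+\Gamma(t))^{-2}\,e^{\lambda_N\Gamma(t)},\quad t\geq0.
\]
\item For every $x\in\Delta$ there is a market started at $x$, with $\Gamma(t)=t$ for all $t$, in which every strategy satisfies $\sup_{t\geq0}e^{-\lambda_Nt}V(t)<\infty$ almost surely.
\item For all $x\in\Delta$ and $R>1$,
\[
\frac{\log R+\log(N\min_i x_i)}{\lambda_N}\leq T_N(R,x)\leq\frac{\log R}{\lambda_N}+2\log N+2.
\]
\item As $N\to\infty$, we have $1/\lambda_N=\log N-1+O(1/\log N)$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}[(1)]
\item The additive entropy strategy of \cite{kr} guarantees the factor $R$ at time $RH(x)$. For the power laws with $\kappa>1$ this is linear in $R$, whereas the optimal time is of order $(\log R)^2$. The classical estimate for the entropy-weighted portfolio \cite{fe} gives the growth rate $1/\log N$, as long as the entropy stays away from zero. By Theorem \ref{growth}, this rate is optimal to leading order in large markets, among all strategies.
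\item Since $H_\rho(x)=\log N$ for large $\rho$, parts (c) and (d) of Theorem \ref{growth} give $\lim_{R\to\infty}(\TT(R,x)-T_N(R,x))/\log R=1+O(1/\log N)$. Hence the coefficient of $\log R$ in the error term of \eqref{mainineq} cannot be lowered. We do not claim that the constant $\log(2e)$ is optimal.
\item Suppose, as in \cite{sh}, that the empirical measures of the initial capitalizations converge together with their first moments, and that the limit has a positive mean. By uniform integrability the largest $o(N)$ firms then have vanishing total weight. Thus $\beta\equiv1$ and $T_N\sim(1+\log R)\log N$.
\item The lower bound does not rely on one firm taking over the market. Split the stocks into two or more blocks of size at most $m$, so that no stock holds more than a fraction $\delta$ of its block. Apply Theorem \ref{main} (b) to the vector $x'$ of block weights, and keep the proportions within blocks fixed. This changes neither $\Gamma$ nor the attainable wealth processes, and $H_\rho(x)\leq H_\rho(x')+\log m$. So \eqref{mainineq} holds for the class of markets with $\max_i\mu_i\leq\delta$, with the additional error $(1+\log R)\log m$. Blocks of consecutive ranks show that the limits for $\kappa\leq1$ in Corollary \ref{large} are unchanged by any such diversity constraint.
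\item The function $u$ is a multiple of $(1-p)\,{}_2F_1(a,b;2;1-p)$ with $a+b=1$ and $ab=-\lambda_N$. For example, $\lambda_2=2$ and $u(p)=4p(1-p)$.
\end{enumerate}

Theorem \ref{main} is proved in section 2. The strategy in section 2.1 is functionally generated in the sense of \cite{fe} and \cite{kr}, by a function with an additional argument of finite variation as in \cite{rx}. For the lower bound we use the principle, familiar from \cite{dfk2} and \cite{lr}, that a long-lived martingale limits arbitrage. Our martingale is built in section 2.2. It makes Walsh excursions towards the vertices and slides along the curve of capped indices in local time. Belief processes which drift or jump to a vertex play a related role in \cite{cz}. Its final stage iterates a level set construction from \cite{fkr}. Section 2.3 turns it into a market.

Theorem \ref{growth} is proved in section 3. The passage from an eigenfunction to a portfolio and to a least favorable model follows \cite{karo}. The main step is to reduce a fully nonlinear degenerate eigenvalue problem on the simplex to the equation \eqref{ode}. For the analogous Euclidean operator on a ball, rotational symmetry gives such a reduction (see \cite{bgi}). Here it comes from an inequality between entropy and varentropy. Section 4 contains the proof of Corollary \ref{large}.

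\section{Finite time horizons}

We use throughout the following instance of It\^o's formula:
\begin{equation}\label{itoH}
dH(\mu)=\sum_{i=1}^N\log(1/\mu_i)\,d\mu_i-d\Gamma.
\end{equation}
We write $D(y|z)=\sum_i y_i\log(y_i/z_i)\geq0$ for the relative entropy. For a continuous martingale $\nu$ in $\cD$ we define $\Gamma^\nu$ as in \eqref{Gamma}, with the $i$-th integral restricted to $\{\nu_i>0\}$.

\subsection{Construction of the strategy}

Fix $x\in\Delta$. For $l\geq0$ let $c(l)\in(0,\max_i x_i]$ be the solution of $\sum_i\min(x_i,c(l))=e^{-l}$, and set
\begin{gather*}
z_i(l)=e^l\min(x_i,c(l)),\qquad p(l)=\max_i z_i(l),\qquad s(l)=\log(1/p(l)),\\
K(l)=\{i:\ x_i\geq c(l)\},\qquad \bar e(l)=\frac1{|K(l)|}\sum_{i\in K(l)}e_i.
\end{gather*}
Then $z$ is a continuous curve in $\Delta$ with $z(0)=x$, we have $s(l)>0$, and $z_i(l)=p(l)$ exactly for $i\in K(l)$. The set $K(l)$ is non-decreasing and right-continuous in $l$. Away from its finitely many jumps we have $|K|c'=-e^{-l}$, and therefore
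\begin{equation}\label{zode}
z'(l)=z(l)-\bar e(l).
\end{equation}

\begin{lemma}\label{cap}
We have $H_{e^l}(x)=H(z(l))$. The function $F(l)=\TT(e^l,x)$ is convex, and
\begin{equation}\label{F}
F(l)=\int_0^l s(j)\,dj+H(z(l)).
\end{equation}
\end{lemma}
{\it Proof.} The point $z=z(l)$ satisfies $z\leq e^lx$. If $y\in\cD$ and $y\leq e^lx$, then $D(y|z)\geq0$ gives
\[
H(y)\leq s+\sum_i y_i\log(p/z_i)\leq s+\sum_i z_i\log(p/z_i)=H(z).
\]
The second inequality holds because $\log(p/z_i)$ vanishes on $K$, while off $K$ it is positive and $y_i\leq e^lx_i=z_i$. This proves the first claim. Hence $F'(l)=H_{e^l}(x)=H(z(l))$, which is non-decreasing. By \eqref{zode}, $\frac{d}{dl}H(z)=\sum_i(z_i-\bar e_i)\log(1/z_i)=H(z)-s$. Integration gives \eqref{F}. \ep

\bigskip

The next proposition contains part (a) of Theorem \ref{main}.

\begin{prop}\label{strategy}
Let $R\geq1$. There is a long-only model-free strategy, depending measurably on $(R,x)$, such that in every market started at $x$ one has $V(t)\geq R$ whenever $\Gamma(t)\geq\TT(R,x)$.
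\end{prop}
{\it Proof.} 1) Put $l_*=\log R$ and $H_*=H(z(l_*))$. For $0\leq l\leq l_*$ and $y\in\Delta$ define
\[
k(l)=\frac{e^l}{H_*},\qquad b_i(l)=\int_l^{l_*}k(j)\log\frac{p(j)}{z_i(j)}\,dj,\qquad
\Psi(l,y)=k(l)H(y)+b(l)\cdot y.
\]
Then $b_i\geq0$. Since $K$ is non-decreasing, $b_i(l)=0$ for $i\in K(l)$. Differentiation gives
\begin{equation}\label{dPsi}
\partial_l\Psi(l,y)=k(l)\big(s(l)-D(y|z(l))\big).
\end{equation}
Together with \eqref{zode} and $b\cdot\bar e=0$ this shows
\[
\frac{d}{dl}\Psi(l,z(l))=ks+\sum_i\big(k\log(1/z_i)+b_i\big)(z_i-\bar e_i)=\Psi(l,z(l)).
\]
As $\Psi(l_*,z(l_*))=e^{l_*}$, we conclude that $\Psi(0,x)=1$.

\bigskip

\noindent 2) Let $\tau_*=\int_0^{l_*}s(j)\,dj$. Define the continuous non-decreasing process $\ell$ by $\int_0^{\ell(t)}s(j)\,dj=\Gamma(t)\wedge\tau_*$, and put
\[
\vartheta_i=k(\ell)\log(1/\mu_i)+b_i(\ell)\geq0,\qquad V=1+\int_0^\cdot\vartheta\cdot d\mu.
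\]
From \eqref{itoH}, \eqref{dPsi} and $s(\ell)\,d\ell=d(\Gamma\wedge\tau_*)$ we obtain
\begin{equation}\label{wealth}
V(t)=\Psi(\ell(t),\mu(t))+\int_0^t k(\ell)D(\mu|z(\ell))\,d\ell+\frac{R}{H_*}\big(\Gamma(t)-\tau_*\big)^+.
\end{equation}
All three terms are non-negative, and $\vartheta\cdot\mu=\Psi(\ell,\mu)$. Since $\sum_i d\mu_i=0$, the holdings $\theta_i=\vartheta_i+V-\Psi(\ell,\mu)$ form a long-only strategy with wealth $V$. It is model-free by \eqref{wealth}. Finally, $\TT(R,x)=\tau_*+H_*$ by \eqref{F}. So the last term of \eqref{wealth} is at least $R$ once $\Gamma(t)\geq\TT(R,x)$. \ep

\subsection{Construction of a long-lived martingale}

We first show that all but a bounded part of the entropy can be turned into excess growth without risk. The idea of moving tangentially to the level sets of a concave function is taken from section 6 of \cite{fkr}. We apply it to three coordinates at a time.

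\begin{lemma}\label{level}
Let $y\in\Delta$, $\epsilon>0$, and let $B$ be a Brownian motion. There is a $\cD$-valued martingale $\nu$ started at $y$ with $\Gamma^\nu(\infty)\geq H(y)-\log2-\epsilon$ almost surely. It is a stochastic integral with respect to $B$ and depends measurably on $(y,B)$.
\end{lemma}
{\it Proof.} We repeat the following stage as long as at least three coordinates are positive. Let $i,j,k$ be the first three such indices, and freeze all other coordinates. The process then moves in a triangle.

If it sits at the center of the triangle, we first let it move like $B$ in the direction $e_i-e_j$ until the displacement is $\pm2^{-n}$. Here $n\geq1$ is the least integer for which the process stays in the open triangle and loses at most $\epsilon/N$ in entropy. Next, on the open triangle without its center we solve
\[
d\nu=\sqrt2\,\Big(\sum_{m\in\{i,j,k\}}\frac{v_m(\nu)^2}{\nu_m}\Big)^{-1/2}v(\nu)\,dB,\qquad
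v(\nu)=e_i\log\frac{\nu_j}{\nu_k}+e_j\log\frac{\nu_k}{\nu_i}+e_k\log\frac{\nu_i}{\nu_j}.
\]
The coefficient is smooth there, so a strong solution exists until it leaves all compact subsets of this domain. We have $\sum_m v_m=\sum_m v_m\log\nu_m=0$, with sums over $\{i,j,k\}$. Hence $d\Gamma^\nu=dt$ and $dH(\nu)=-dt$. The lifetime is therefore at most $\log N$, and the bounded martingale $\nu$ converges at its lifetime. The limit is not the center, where $H$ is maximal on the triangle. So one more coordinate has vanished, and the stage ends.

After at most $N-2$ stages, at most two coordinates are positive and $H(\nu)\leq\log2$. The total decrease of $H(\nu)$ is at most $\Gamma^\nu(\infty)+\epsilon$. \ep

\bigskip

We now recall Walsh's Brownian motion (see \cite{bpy}, and \cite{ikpy} for the stochastic equation). For a non-empty set $K\subset\{1,\dots,N\}$ there is a filtered probability space with a Brownian motion $W$ and a continuous adapted process $Y=r\,e_I$ such that
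\[
r=W+L,\qquad L(t)=\max_{t'\leq t}(-W(t')),\qquad dY=e_I\,dW+\frac1{|K|}\sum_{i\in K}e_i\,dL.
\]
Thus $r$ is a reflecting Brownian motion and $r\,dL=0$. The label $I\in K$ is drawn uniformly and independently for each excursion of $r$, and is given a fixed value when $r=0$.

We concatenate finitely many independent processes of this type, changing the set of labels whenever $L$ first reaches a jump point of $K(\cdot)$. At these times $r=0$. The result satisfies $I\in K(L)$ and $dY=e_I\,dW+\bar e(L)\,dL$. We call the underlying probability measure $\qq$. Let $\zeta$ be the first time at which $r=1$, and define
\begin{equation}\label{nu}
\nu=(1-r)z(L)+Y\quad\text{on }[0,\zeta],
\end{equation}
with $\nu$ constant afterwards. This process starts at $x$, stays in $\Delta$ before $\zeta$, and is at a vertex at time $\zeta$. By \eqref{zode},
\[
d\nu=(e_I-z(L))\,dW+\big(z'(L)-z(L)+\bar e(L)\big)\,dL=(e_I-z(L))\,dW,
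\]
so $\nu$ is a martingale. With $p=p(L)$ we have $\nu_I=p+r(1-p)$, and $\nu_j=(1-r)z_j(L)$ for $j\neq I$. Hence, before $\zeta$,
\begin{equation}\label{clock}
d\Gamma^\nu=\frac12\Big(\frac{(1-p)^2}{\nu_I}+\frac{1-p}{1-r}\Big)dt
=\frac{1-p}{2(1-r)\nu_I}\,dt=\frac{(1-p)^2}{2\nu_I(1-\nu_I)}\,dt.
\end{equation}

\begin{prop}\label{survival}
Let $R>1$ and $0\leq T<\TT(R,x)-\log(2eR)$. There is a continuous $\cD$-valued martingale $\widehat\nu$ started at $x$, with absolutely continuous covariations, such that $\qq(\Gamma^{\widehat\nu}(\infty)>T)>1/R$.
\end{prop}
{\it Proof.} 1) Put $l_*=\log R$ and $\Phi(l)=F(l)-l$. By assumption we can choose $E$ and $\epsilon>0$ with
\[
T+\log2+\epsilon<E<\Phi(l_*)-1.
\]
If $E\leq H(x)$, Lemma \ref{level} already gives the result. So let $E>H(x)=\Phi(0)$. Since $\Phi$ is convex and continuous,
\begin{equation}\label{l1}
\{l\geq0:\ \Phi(l)\leq E+1\}=[0,l_1]\quad\text{for some }l_1<l_*.
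\end{equation}

With $\nu$ as in \eqref{nu}, let
\[
\sigma=\inf\{t<\zeta:\ \Gamma^\nu(t)+H(z(L(t)))\geq E\},\qquad \sigma_+=\inf\{t\geq\sigma:\ r(t)=0\},
\]
where $\inf\emptyset=\infty$. On $\{\sigma_+<\zeta\}$ we have $\nu(\sigma_+)=z(L(\sigma))$. Let $\widehat\nu$ agree with $\nu$, except that on this event it continues after $\sigma_+$ as the martingale of Lemma \ref{level}, driven by the further increments of $W$. Then $\Gamma^{\widehat\nu}(\infty)\geq E-\log2-\epsilon>T$ on $\{\sigma_+<\zeta\}$. By the gambler's ruin formula,
\begin{equation}\label{ruin}
\qq(\sigma_+<\zeta)=\ev^\qq[1-r(\sigma);\ \sigma<\zeta].
\end{equation}
It remains to show that this probability is at least $e^{-l_1}$.

\bigskip

\noindent 2) Let $\tau_n$ be the first time at which $L=n$, and let $\sigma_n=\sigma\wedge\tau_n\wedge\zeta$. The Az\'ema--Yor process $Z=e^L(1-r)$ (see \cite{ay}) satisfies $dZ=-e^L\,dW$ and is bounded up to $\tau_n\wedge\zeta$. Consequently $\qq(\tau_n<\zeta)=e^{-n}$, and $d\pp_n=Z(\sigma_n)\,d\qq$ defines a probability measure. We write $\ev_n$ for its expectation.

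For $r\in[0,1]$ and $p\in(0,1)$ put $a=p+r(1-p)$ and
\[
q(r,p)=\frac{(1-r)\,p\log p-a\log a}{1-p}.
\]
Direct computation and the inequality $-a\log a\leq1-a=(1-r)(1-p)$ give
\begin{equation}\label{q}
q(0,p)=0,\quad q_{rr}=-\frac{1-p}{a},\quad q_r(0,p)=\frac{\log(1/p)}{1-p}-1,\quad q\leq1-r.
\end{equation}
Define
\[
A=\Gamma^\nu-\int_0^L(s(l)-1)\,dl,\qquad M=ZA+e^Lq(r,p(L)).
\]
We apply It\^o's formula to $M$. The $dt$-terms cancel by \eqref{clock} and \eqref{q}. The terms containing $q\,dL$ and $q_p\,dp(L)$ vanish, because $L$ grows only when $r=0$ and $q(0,\cdot)\equiv0$. What remains is
\[
dM=e^L(q_r-A)\,dW+e^L\big(q_r(0,p(L))-s(L)+1\big)\,dL.
\]
The last term is non-negative by \eqref{q}. Up to $\sigma_n$ we have $L\leq n$ and $\Gamma^\nu\leq E$, so the integrand of $dW$ is bounded. As $\ev^\qq[\zeta]<\infty$ and $M(0)=0$, we get $\ev^\qq[M(\sigma_n)]\geq0$. Since $M\leq Z(A+1)$ by \eqref{q}, it follows that
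\begin{equation}\label{A}
\ev_n[A(\sigma_n)]\geq-1.
\end{equation}

\noindent 3) By the definition of $\sigma$ and by continuity, $\Gamma^\nu(\sigma_n)+H(z(L(\sigma_n)))\leq E$. In view of \eqref{F} this reads $A(\sigma_n)\leq E-\Phi(L(\sigma_n))$. Jensen's inequality and \eqref{A} now give
\[
\Phi\big(\ev_n[L(\sigma_n)]\big)\leq\ev_n[\Phi(L(\sigma_n))]\leq E+1.
\]
Thus $\ev_n[L(\sigma_n)]\leq l_1$ by \eqref{l1}. Using Jensen's inequality again, and then \eqref{ruin}, we find
\[
e^{-l_1}\leq\ev_n\big[e^{-L(\sigma_n)}\big]=\ev^\qq[1-r(\sigma_n)]\leq\qq(\sigma_+<\zeta)+e^{-n}.
\]
Letting $n\to\infty$ gives $\qq(\sigma_+<\zeta)\geq e^{-l_1}>1/R$. \ep

\subsection{From the martingale to a market}

{\it Proof of Theorem \ref{main} (b).} 1) Let $\widehat\nu$ be as in Proposition \ref{survival}. By monotone convergence there are $t_0<\infty$ and $\delta\in(0,1)$ with
\begin{equation}\label{approx}
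\qq\Big(\frac{(1-\delta)^2}2\sum_i\int_0^{t_0}\frac{d\langle\widehat\nu_i\rangle}{\widehat\nu_i+\delta}>T\Big)>\frac1R.
\end{equation}
Enlarge the space by an independent $N$-dimensional Brownian motion $B$, and solve
\[
d\xi_i=\xi_i\Big(dB_i-\sum_j\xi_j\,dB_j\Big),\qquad\xi(0)=x.
\]
The coordinates of $\xi$ sum to one and are stochastic exponentials, so $\xi$ is a martingale in $\Delta$. Its covariation rate $(\mathrm{diag}(\xi)-\xi\xi^\top)^2$ has rank $N-1$.

Set $\widetilde\mu=(1-\delta)\widehat\nu+\delta\xi$ on $[0,t_0]$. After $t_0$, let $\widetilde\mu$ evolve as the market weights of \eqref{vsm}, which stay in $\Delta$ (see \cite{fk}). Then $\widetilde\mu$ is a market whose covariation rate has rank $N-1$. Its cumulative excess growth $\widetilde\Gamma$ has a strictly positive density and tends to infinity. On $[0,t_0]$ we have $\widetilde\mu_i\leq\widehat\nu_i+\delta$ and, by independence, $d\langle\widetilde\mu_i\rangle\geq(1-\delta)^2d\langle\widehat\nu_i\rangle$. So \eqref{approx} implies $\qq(\widetilde\Gamma(t_0)>T)>1/R$.

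\bigskip

\noindent 2) Let $\mu=\widetilde\mu\circ\widetilde\Gamma^{-1}$, with the time-changed filtration. This market has $\Gamma(t)=t$ and a covariation rate of rank $N-1$. It is a martingale up to the stopping time $\tau=\widetilde\Gamma(t_0)$. For any strategy, $V(\cdot\wedge\tau)$ is thus a non-negative local martingale, and hence a supermartingale. If $V(T)\geq R$ held almost surely, we would get
\[
1\geq\ev^\qq[V(T\wedge\tau)]\geq R\,\qq(\tau>T)>1,
\]
which is impossible. This proves (b). Parts (a) and (b) together give \eqref{mainineq}. \ep

\section{The optimal growth rate}

\subsection{The eigenvalue problem}

The following lemma contains part (d) of Theorem \ref{growth}.

\begin{lemma}\label{eigen}
The number $\lambda_N$ is well defined. The function $u$ is continuous, concave and strictly decreasing on $[1/N,1]$, and $1-p\leq u(p)\leq1$. Moreover,
\begin{equation}\label{lambdabounds}
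0\leq\frac1{\lambda_N}-\Big(\log N-1+\frac1N\Big)\leq\frac{\pi^2}6\lambda_N.
\end{equation}
\end{lemma}
{\it Proof.} 1) For $\lambda\geq0$, the equation in \eqref{ode} with the two conditions at $1/N$ is equivalent to
\begin{equation}\label{volterra}
u_\lambda(p)=1-\lambda\int_{1/N}^p\frac{p-y}{y(1-y)}\,u_\lambda(y)\,dy.
\end{equation}
The kernel takes values in $[0,N]$, also for $p=1$. So the Picard series defines a solution which is jointly continuous in $(\lambda,p)\in[0,\infty)\times[1/N,1]$.

We have $u_0\equiv1$. For large $\lambda$ the function $u_\lambda$ has a zero, by Sturm comparison with $u''+4\lambda u=0$. By compactness there is a smallest $\lambda>0$ for which $u_\lambda$ has a zero in $[1/N,1]$. For this $\lambda$ we have $u_\lambda\geq0$ by continuity. The equation then shows that $u_\lambda$ is concave and strictly decreasing, so its only zero is $1$. Hence $\lambda=\lambda_N$, and concavity gives $u(p)\geq1-p$.

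\bigskip

\noindent 2) Setting $p=1$ in \eqref{volterra} yields
\begin{equation}\label{inverse}
\frac1{\lambda_N}=\int_{1/N}^1\frac{u(y)}{y}\,dy.
\end{equation}
We combine this with \eqref{volterra} and use $u\leq1$ to get
\begin{eqnarray*}
0\leq u(p)-(1-p)&=&\lambda_N\Big(p\int_p^1\frac{u(y)}y\,dy+(1-p)\int_{1/N}^p\frac{u(y)}{1-y}\,dy\Big)\\
&\leq&\lambda_N\Big(p\log\frac1p+(1-p)\log\frac1{1-p}\Big).
\end{eqnarray*}
The integral of the last bracket against $dp/p$ over $(0,1)$ equals $\pi^2/6$. Inserting these bounds into \eqref{inverse} gives \eqref{lambdabounds}. \ep

\subsection{The optimal portfolio}

Let $\mathcal V(x)=\sum_i x_i(\log x_i)^2-H(x)^2$ be the varentropy of $x\in\Delta$. The next lemma is a limiting form of the extremal property of $\ell_\alpha$-norms at fixed entropy established in \cite{si}. We include a direct proof.

\begin{lemma}\label{varent}
If $x\in\Delta$ and $H(x)=h(p)$ with $p\in[1/N,1)$, then
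\[
\mathcal V(x)\leq p(1-p)\Big(\log\frac{(N-1)p}{1-p}\Big)^2.
\]
\end{lemma}
{\it Proof.} The right-hand side is $\mathcal V(x^*)$ for $x^*=(p,a,\dots,a)$, where $a=\frac{1-p}{N-1}$. If $p=1/N$, then $x=x^*=o$. So assume $a<p$. Concavity of $H$ gives $H(x)\leq h(\max_i x_i)$, and therefore $\max_i x_i\leq p$.

A non-trivial linear combination of $e^{-t}$, $1$ and $t$ has at most two zeros, counted with multiplicity. Hence there are $c_1,c_2,c_3$ such that
\[
g(t)=c_1e^{-t}+c_2+c_3t-t^2
\]
satisfies $g(\log a)=g'(\log a)=g(\log p)=0$. A quadratic cannot have three zeros, so $c_1\neq0$ and $g'''$ never vanishes. By Rolle's theorem $g$ has no further zeros, and the multiplicities of $\log a$ and $\log p$ are exactly two and one. Since $g(t)\to-\infty$ as $t\to\infty$, we get $g\geq0$ on $(-\infty,\log p]$. Thus
\[
0\leq\sum_i x_i\,g(\log x_i)=c_1N+c_2-c_3H(x)-\sum_i x_i(\log x_i)^2.
\]
For $x^*$ this is an equality. As $H(x)=H(x^*)$, the claim follows. \ep

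\begin{prop}\label{super}
The function $G$ is twice continuously differentiable on $\Delta$, and
\begin{equation}\label{hess}
-\nabla^2G(x)(v,v)\geq\lambda_N\,G(x)\sum_i\frac{v_i^2}{x_i}\qquad\text{for }x\in\Delta,\ \sum_i v_i=0.
\end{equation}
In particular, $G$ is concave on $\cD$.
\end{prop}
{\it Proof.} 1) Write $G=f\circ H$ with $f=u\circ h^{-1}$. We use the variable $w=\log\frac{(N-1)p}{1-p}\in[0,\infty)$, for which $dp/dw=p(1-p)$ and $h'(p)=-w$. The function $U(w)=u(p)$ is smooth and decreasing, with $U'(0)=0$. By \eqref{ode}, $u'(p)=-\lambda_N\int_0^wU$. Hence, for $w>0$,
\[
f'(h(p))=\lambda_N\int_0^1U(tw)\,dt,\qquad
f''(h(p))=-\frac{\lambda_N}{p(1-p)\,w}\int_0^1t\,U'(tw)\,dt\geq0.
\]
Both expressions have finite limits as $w\downarrow0$. So $f\in C^2((0,\log N])$ and $G\in C^2(\Delta)$. Substituting $u=f\circ h$ in \eqref{ode} gives
\begin{equation}\label{fode}
f'-p(1-p)w^2f''=\lambda_Nf\quad\text{at }h(p).
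\end{equation}

\noindent 2) Let $H(x)=h(p)$ and $\sum_i v_i=0$. By the Cauchy--Schwarz inequality and Lemma \ref{varent},
\[
(\nabla H(x)\cdot v)^2=\Big(\sum_i v_i\big(\log(1/x_i)-H(x)\big)\Big)^2\leq p(1-p)w^2\sum_i\frac{v_i^2}{x_i}.
\]
Now $-\nabla^2G(x)(v,v)=f'\sum_i v_i^2/x_i-f''(\nabla H(x)\cdot v)^2$ and $f''\geq0$. Thus \eqref{hess} follows from \eqref{fode}. Concavity extends to $\cD$ by continuity. \ep

\bigskip

\noindent{\it Proof of Theorem \ref{growth} (a) and of the upper bound in (c).} 1) In a market started at $x$, set
\[
V=\frac{G(\mu)}{G(x)}\,e^{\Theta},\qquad
\Theta=-\int_0^\cdot\frac{1}{2G(\mu)}\sum_{i,j}\partial_{ij}G(\mu)\,d\langle\mu_i,\mu_j\rangle.
\]
By It\^o's formula $dV=V\,\nabla G(\mu)\cdot d\mu/G(\mu)$. So $V$ is the wealth of
\begin{equation}\label{fgp}
\theta_i=V\Big(1+\frac{f'(H(\mu))}{f(H(\mu))}\big(\log(1/\mu_i)-H(\mu)\big)\Big)
=V\,\frac{G(\mu)+\nabla G(\mu)\cdot(e_i-\mu)}{G(\mu)},
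\end{equation}
the portfolio generated by $G$ in the sense of \cite{fe}. By concavity the last numerator is at least $G(e_i)=0$, so $\theta$ is long-only. Inequality \eqref{hess} gives $\Theta\geq\lambda_N\Gamma$. As $G(x)\leq1$, we obtain $V\geq G(\mu)e^{\lambda_N\Gamma}$.

\bigskip

\noindent 2) We claim that
\begin{equation}\label{recover}
\TT(1/G(y),y)\leq C_N:=2\log N+2\quad\text{for all }y\in\Delta.
\end{equation}
Let $1\leq\rho\leq1/G(y)$, put $a=\rho G(y)\leq1$, and let $z\in\cD$ satisfy $z\leq\rho y$. Then $y=\rho^{-1}z+(1-\rho^{-1})z'$ for some $z'\in\cD$. Since $G$ is concave and non-negative, $G(z)\leq a$. If $H(z)=h(p)$, then $1-p\leq u(p)=G(z)\leq a$, and so
\[
H(z)\leq(1-p)\log\frac{eN}{1-p}\leq a\log\frac{eN}a.
\]
Therefore $\TT(1/G(y),y)\leq\log N+\int_0^1\log(eN/a)\,da=C_N$.

\bigskip

\noindent 3) For $\gamma\geq0$, follow \eqref{fgp} until $\Gamma$ reaches $\gamma$. If the market is at $y$ at that time, invest all wealth in the strategy of Proposition \ref{strategy} with starting point $y$ and target $1/G(y)$. By steps 1 and 2, the resulting wealth $V_\gamma$ satisfies
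\[
V_\gamma(t)\geq e^{\lambda_N\gamma}\quad\text{whenever }\Gamma(t)\geq\gamma+C_N.
\]
The choice $\gamma=\lambda_N^{-1}\log R$ gives the upper bound in (c).

Finally, consider
\[
V=\frac12+\frac12\sum_{n=0}^\infty\frac{V_n}{(n+1)(n+2)}.
\]
All strategies with $n>\Gamma(t)$ coincide up to time $t$. So this is locally a finite mixture, and $V$ is the wealth of a long-only model-free strategy. If $\Gamma(t)\geq C_N$ we keep only the term $n=\lfloor\Gamma(t)-C_N\rfloor$, and otherwise only the constant. In both cases
\[
V(t)\geq\tfrac12\,e^{-\lambda_N(C_N+1)}(1+\Gamma(t))^{-2}e^{\lambda_N\Gamma(t)}.
\]
By \eqref{lambdabounds}, $\lambda_N(C_N+1)$ is bounded in $N$. This proves (a). \ep

\subsection{The least favorable market}

{\it Proof of Theorem \ref{growth} (b) and of the lower bound in (c).} 1) Consider first the martingale \eqref{nu} with starting point $o$. Here $z\equiv o$ and $p\equiv1/N$, so $\nu$ moves on the $N$ segments from $o$ to the vertices. In particular $G(\nu)=u(\nu_I)$, where $\nu_I=\frac1N+(1-\frac1N)r$. We apply It\^o's formula to $u(\nu_I)e^{\lambda_N\Gamma^\nu}$. The $dL$-term vanishes because $u'(1/N)=0$, and the $dt$-terms cancel by \eqref{ode} and \eqref{clock}. Hence $G(\nu)e^{\lambda_N\Gamma^\nu}$ is a local martingale on $[0,\zeta)$.

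For $x\neq o$ put $\alpha=N\min_i x_i$, so that $x=\alpha o+(1-\alpha)x'$ with $x'\in\cD\setminus\Delta$. Let $B$ be a Brownian motion started at $\alpha$, and run $\nu=Bo+(1-B)x'$ until $B$ leaves $(0,1)$. During this period $B=N\min_i\nu_i$. If $B$ exits at $0$, we freeze $\nu$. If it exits at $1$, we continue with the martingale of the previous paragraph. For $x=o$ we put $\alpha=1$ and omit the initial period.

In all cases $\nu$ reaches $\cD\setminus\Delta$ in finite time, and $\Gamma^\nu$ is strictly increasing until then. Also $\ev^\qq[\Gamma^\nu(\infty)]\leq\log N$, by \eqref{itoH} and localization. We may therefore change time so that $\Gamma^\nu(t)=t$ until the boundary is reached, and freeze the process there.

\bigskip

\noindent 2) From now on $\qq$ denotes the law of this martingale on $C([0,\infty),\cD)$. Let $\mu$ be the coordinate process, $(\mathcal F_t)$ its right-continuous filtration, and $t_o$ the hitting time of $o$. Define
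\[
Z(t)=\begin{cases}\alpha^{-1}N\min_i\mu_i(t),&t<t_o,\\ \alpha^{-1}G(\mu(t))\,e^{\lambda_N(t-t_o)},&t\geq t_o.\end{cases}
\]
The process $Z$ is continuous, $Z(0)=1$, and
\begin{equation}\label{Zbound}
0\leq Z(t)\leq\alpha^{-1}e^{\lambda_Nt}.
\end{equation}
Under $\qq$ it is positive and, by step 1, a local martingale until $\mu$ reaches the boundary. From then on it is zero. By \eqref{Zbound} and dominated convergence, $Z$ is a $\qq$-martingale.

Consistent measures on the canonical space extend (Theorem 1.3.5 in \cite{sv}), so there is a probability measure $\pp$ with $d\pp=Z(t)\,d\qq$ on each $\mathcal F_t$. Under $\pp$ the density $Z$ never vanishes, so $\mu$ stays in $\Delta$. A locally absolutely continuous change of measure preserves semimartingales and their covariations (Theorem III.3.13 in \cite{js}). Thus $\mu$ is a market under $\pp$, and $\Gamma(t)=t$ for all $t$.

\bigskip

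\noindent 3) The processes $\mu_i/Z$ are local martingales under $\pp$. This follows from Bayes' rule after stopping when $Z$ falls to $1/n$. For any strategy, integration by parts and $V=\theta\cdot\mu$ give $d(V/Z)=\theta\cdot d(\mu/Z)$. So $V/Z$ is a non-negative $\pp$-supermartingale, and its paths are almost surely bounded. Together with \eqref{Zbound} this proves (b).

If $V(T)\geq R$ almost surely under $\pp$, then
\[
1\geq\ev^\pp[V(T)/Z(T)]\geq R\,\alpha\,e^{-\lambda_NT}.
\]
This is the lower bound in (c). \ep

\section{The large market limit}

By Theorem \ref{main}, it suffices to prove Corollary \ref{large} with $\TT$ in place of $T_N$. We write $x$ for $x^N$.

\bigskip

\noindent{\it Proof of Corollary \ref{large}.} 1) Put $\beta_N(s)=\sum_{i>N^s}x_i$ and $J_N(\rho)=\int_0^1\min(1,\rho\beta_N(s))\,ds$. For every $z\in\cD$,
\[
\sum_i z_i\log i=\log N\int_0^1\sum_{i>N^s}z_i\,ds.
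\]
The relative entropy of $z$ with respect to the weights proportional to $1/i$ is non-negative. This gives $H(z)\leq\sum_i z_i\log i+\log(1+\log N)$, and hence
\[
H_\rho(x)\leq J_N(\rho)\log N+\log(1+\log N).
\]
Conversely, define $z\in\cD$ by $\sum_{i>j}z_i=\min(1,\rho\sum_{i>j}x_i)$ for $0\leq j\leq N$. Then $z_i\leq\rho x_i\leq\rho/i$, so
\[
H_\rho(x)\geq H(z)\geq J_N(\rho)\log N-\log\rho.
\]
By dominated convergence, $\TT(R,x)/\log N$ tends to
\[
\int_0^1\Big(\beta(s)+\int_1^R\min(1,\rho\beta(s))\,\frac{d\rho}\rho\Big)ds=\int_0^1\psi(R\beta(s))\,ds.
\]
This proves (a).

\bigskip

\noindent 2) For $\kappa<1$ we have $\beta\equiv1$, and the limit is $\psi(R)=1+\log R$. For $\kappa=1$ we have $\beta(s)=1-s$, and the limit is $\frac1R\int_0^R\psi=\log R+\frac1{2R}$.

\bigskip

\noindent 3) Let $\kappa>1$, $1\leq\rho\leq N^{\kappa-1}$ and $m=\rho^{1/(\kappa-1)}\in[1,N]$. Below, $C$ denotes constants depending only on $\kappa$. With $c=(\sum_{i\geq1}i^{-\kappa})^{-1}$ we have $c\,i^{-\kappa}\leq x_i\leq i^{-\kappa}$. The numbers $m/(m+i)^2$, $i\geq1$, sum to at most one. So every $z\in\cD$ with $z\leq\rho x$ satisfies
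\begin{eqnarray*}
H(z)&\leq&\log m+2\sum_i z_i\log(1+i/m)\\
&\leq&\log m+2\log2+2m^{\kappa-1}\sum_{i>m}i^{-\kappa}\log(1+i/m)\;\leq\;\log m+C.
\end{eqnarray*}
For the opposite bound let $j=\lfloor c^{1/(\kappa-1)}m\rfloor$. If $j\geq1$, the uniform distribution on $\{1,\dots,j\}$ is dominated by $\rho x$, so $H_\rho(x)\geq\log j\geq\log m-C$. If $j=0$, the bound $H_\rho(x)\geq\log m-C$ is trivial. Thus
\[
\Big|H_\rho(x)-\frac{\log\rho}{\kappa-1}\Big|\leq C.
\]
Inserting this into \eqref{TT} completes the proof of (b). \ep

\end{document}
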